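\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\problem}[2]{\medskip\textsc{#1}: #2\medskip}
\tikzset{over/.style={preaction={draw=white,line width=5pt}}}

\begin{document}

\title{Short proofs of NP--hardness for five problems in knot theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short diagrammatic proofs of the theorems of Koenig and Tsvietkova on
the NP--hardness of finding an unlink or an alternating link as a sublink, of
computing unlinking and splitting numbers, and of relating two diagrams by a
bounded number of Reidemeister moves. The only link invariants needed are
linking numbers and Fox colorings.
\end{abstract}
\maketitle

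\section{Overview}

A link diagram invites several kinds of simplification. One may delete
components, change crossings, or apply Reidemeister moves, and in each case
one may ask how many steps are needed to reach a given goal. Lackenby
\cite{L17} proved that it is NP--hard to decide whether one link is a sublink
of another. Koenig and Tsvietkova \cite{KT} then proved NP--hardness for five
problems of this kind. Independently, de Mesmay, Rieck, Sedgwick and Tancer
\cite{MRST} treated unlinks as sublinks and the unlinking number. They also
obtained results that we do not recover here, on four-dimensional invariants
and on Reidemeister moves for the unknot.

The aim of this paper is to reprove the five theorems of \cite{KT}, with their
corollaries, by simpler means. All reductions are Karp reductions. They rely on
the NP--hardness of \textsc{3--SAT} and of Hamiltonian cycles in grid graphs,
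and on the invariance of linking numbers and Fox colorings. For membership in
NP we use, as \cite{KT} does, Lackenby's bound on Reidemeister moves
\cite{L15}.

Section \ref{sec:sub} concerns \textsc{unlink as a sublink}. Here a very short
proof is already known. It is due to Tancer, and is described, along with a
version using braids, by Cheng, Chlopecki, Nazar and Samperton \cite{CCNS}. We
claim no improvement on it. We redraw it with round circles, because the next
three sections are built on that picture.

In Section \ref{sec:unl} we show that the Whitehead double of this link has
unlinking number equal to the vertex cover number of a graph. The idea of
doubling, so that a crossing change can imitate the deletion of a component,
comes from \cite{KT,MRST}. The lower bound is obtained in \cite{KT} by
rearranging unlinking moves and considering satellite tori, and in \cite{MRST}
by four-dimensional methods. We simply delete one component for each changed
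crossing, and count the colorings of a single two-component link.

Section \ref{sec:spl} treats the splitting number in the same way. From
\cite{KT} we keep the use of Brunnian sublinks, and of large linking numbers
to restrict where a splitting can occur. The products of commutators, the
auxiliary variables and the exchange of moves used there are not needed. In
Section \ref{sec:alt} we show that the link of Section \ref{sec:unl} has no
alternating sublinks other than unlinks. A maximum principle for colorings
replaces the primeness argument of \cite{KT} and the theorems of Menasco
\cite{Men} on which it depends.

Section \ref{sec:reid} is about Reidemeister moves. We keep the crossing count
of \cite{KT}, but start from a grid graph. The diagram is then just a circle
around each lattice point, and no modified Hamiltonian path problem is
required.

Each section deals with one problem. Sections \ref{sec:spl} and \ref{sec:alt}
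build on Section \ref{sec:unl}, while Section \ref{sec:reid} can be read by
itself.

\section{The unlink as a sublink problem}
\label{sec:sub}

\problem{unlink as a sublink}{Given a link diagram and a positive integer $k$,
do some $k$ of the components form an unlink?}

\begin{thm}\label{thm:sub}
\textsc{unlink as a sublink} is NP--complete.
\end{thm}

In Sections \ref{sec:sub}--\ref{sec:alt}, $G$ is a simple graph with vertices
$1,\dots,n$ and at least one edge. A \emph{vertex cover} is a set of vertices
meeting every edge, so its complement is an independent set. Let $\tau(G)$ be
the least size of a vertex cover, and note that $\tau(G)<n$. We recall Karp's
reduction \cite{Karp}, in a form showing that the questions ``$\tau(G)\le k$?''
and ``$\tau(G)=k$?'' are both NP--hard.

\begin{lemma}\label{lem:karp}
From a \textsc{3--SAT} formula one can compute in polynomial time a graph $G$
and an integer $0<k<n$ such that $\tau(G)\ge k$, with equality if and only if
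the formula is satisfiable.
\end{lemma}

\begin{proof}
Suppose there are $q$ clauses. Take a vertex for each of the $3q$ occurrences
of literals, and join two if they lie in the same clause or contradict each
other. An independent set has at most $q$ vertices, and one with $q$ vertices
is a consistent choice of a true literal in every clause. Put $k=2q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Let $C_i$ be the circle of radius $n$ centered at $(i,0)$, for $1\le i\le n$.
Any two of these circles cross twice, and no three share a point. Let $C_i$
pass over $C_j$ whenever $i<j$, and call this diagram the \emph{stack}. For
each edge $ij$ of $G$, change one of the two crossings of $C_i$ with $C_j$.
Call the result $J_G$.

The two circles of an edge form a Hopf link. The circles of an independent set
still lie at separate heights, so they form an unlink. Hence $J_G$ contains an
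unlink with $n-k$ components exactly when $\tau(G)\le k$, and Lemma
\ref{lem:karp} gives NP--hardness. A certificate consists of the chosen
components and a short sequence of Reidemeister moves removing their crossings
(Lemma \ref{lem:np} below).
\end{proof}

\section{Unlinking number}
\label{sec:unl}

The \emph{unlinking number} $u(L)$ is the least number of crossing changes, in
any diagram of $L$, that produce an unlink.

\problem{unlinking number}{Given a diagram of $L$ and an integer $k$, is
$u(L)=k$?}

\problem{diagrammatic unlinking number}{Given a link diagram and an integer
$k$, can one obtain an unlink by changing $k$ crossings of this diagram?}

\begin{thm}\label{thm:unl}
\textsc{unlinking number} is NP--hard.
\end{thm}

To \emph{double} the circle $C_i$, thicken it to a thin flat band that passes
over or under wherever $C_i$ did. Cut the band away from all crossings, and
hook its two ends together by the clasp of Figure \ref{fig}(a). The boundary
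$W_i$ is the untwisted Whitehead double of $C_i$, and we also call it a band.
It is an unknot, having only two self-crossings. If one of these is changed,
the ends come apart and the band can be pulled back along itself, free of
everything else. As in \cite{KT}, we call this \emph{unclasping} $W_i$.

Let $L_G=W_1\cup\dots\cup W_n$ be obtained by doubling every circle of $J_G$.
This diagram has $O(n^2)$ crossings. The components indexed by an independent
set are unknots at separate heights, so they form an unlink.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\begin{scope}
\draw (1.4,0)--(1.4,1) arc (0:90:.7);
\draw (0,2.8)--(0,1.8) arc (180:270:.7);
\draw[over] (0,0)--(0,1) arc (180:90:.7);
\draw[over] (1.4,2.8)--(1.4,1.8) arc (360:270:.7);
\draw[->,thin] (.7,.1)--(.7,.7);
\node[left] at (0,.3) {$x$};
\node[right] at (1.4,.3) {$x+d$};
\node[left] at (0,2.5) {$y$};
\node[right] at (1.4,2.5) {$y+d'$};
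\node at (.7,-.5) {(a)};
\end{scope}
\begin{scope}[shift={(7,1.4)}]
\draw (45:1) arc (45:135:1);
\draw (225:1) arc (225:315:1);
\draw[over] (-.15,-1.4)--(-.15,1.4);
\draw[over] (.15,-1.4)--(.15,1.4);
\draw[over] (-1.5,.15)--(1.5,.15);
\draw[over] (-1.5,-.15)--(1.5,-.15);
\draw[over] (-45:1) arc (-45:45:1);
\draw[over] (135:1) arc (135:225:1);
\node[right] at (1.5,0) {$W_i$};
\node[above] at (0,1.4) {$W_j$};
\node at (45:1.35) {$R_e$};
\node at (220:1.25) {$c$};
\node at (320:1.3) {$c'$};
\node at (0,-1.9) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The clasp of a band. (b) The ring used in Section \ref{sec:spl}.}
\label{fig}
\end{figure}

To show that the other sublinks are not unlinks, we use Fox colorings (see
\cite{Prz}). A \emph{coloring} labels the arcs of a diagram by elements of
$\mathbb Z$ or $\mathbb Z/p$ so that, at each crossing, the colors of the two
underarcs add up to twice the color of the overarc. Reidemeister moves induce
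bijections between colorings, and these preserve the constant colorings. In
particular, every diagram of an $r$-component unlink has exactly $p^r$
colorings mod $p$.

Travel along a band, and say that it is in \emph{state} $(x,d)$ if its left
strand has color $x$ and its right strand has color $x+d$. We call $x$ its
color and $d$ its \emph{gap}. A strand passing under a band has a short arc
between the two sides of the band. We ignore these short arcs, since their
colors are forced and they pass over nothing. The crossing relations then
amount to three rules.

\begin{enumerate}
\item[(i)] A band passing under a single strand of color $c$ goes from state
$(x,d)$ to state $(2c-x,-d)$.
\item[(ii)] A strand of color $z$ passing under a band in state $(x,d)$, from
left to right, emerges with color $2(x+d)-(2x-z)=z+2d$. From right to left it
emerges with color $z-2d$. In particular, a band passing under a band keeps
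its gap.
\item[(iii)] If a band reaches its clasp in state $(x,d)$ and leaves in state
$(y,d')$, the relations in Figure \ref{fig}(a) are $2y+d'=2x$ and
$2x+d=2(y+d')$. Equivalently, $d=d'=2(x-y)$: the gap is twice the total change
of color around the band.
\end{enumerate}

A link is \emph{split} if some sphere in its complement has components on both
sides.

\begin{lemma}\label{lem:pair}
If $ij$ is an edge of $G$, the sublink $W_i\cup W_j$ of $L_G$ is not split.
\end{lemma}

\begin{proof}
Each band passes under the other exactly once. By (ii) their gaps $s$ and $t$
are constant, and their colors change by $\pm2t$ and $\pm 2s$ respectively. By
(iii), a coloring therefore consists of two arbitrary colors, with which the
bands leave their clasps, and a solution of
\[ s=\pm4t,\qquad t=\pm4s. \]
The two signs are fixed by the diagram. If they agree, there is a nonzero
solution mod $3$, because $16\equiv1$. If they differ, there is one mod $17$,
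because $16\equiv-1$. So for some $p$ there are more than $p^2$ colorings, and
$W_i\cup W_j$ is not an unlink. Its components are unknots, so it is not
split.
\end{proof}

\begin{lemma}\label{lem:del}
Suppose $k$ crossings are changed in some diagram of a link. Then there is a
set $X$ of at most $k$ components such that every sublink avoiding $X$ is
unchanged.
\end{lemma}

\begin{proof}
For each changed crossing, put one component passing through it into $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unl}]
By Lemma \ref{lem:karp}, it is enough to prove that $u(L_G)=\tau(G)$.
Unclasping the bands of a vertex cover frees them, and the remaining bands
form an unlink. Hence $u(L_G)\le\tau(G)$. Conversely, suppose $k$ crossing
changes produce an unlink, and take $X$ as in Lemma \ref{lem:del}. Any two
components outside $X$ formed an unlink to begin with. By Lemma
\ref{lem:pair}, $X$ is a vertex cover, so $k\ge\tau(G)$.
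\end{proof}

\begin{corr}
\textsc{diagrammatic unlinking number} is NP--complete.
\end{corr}

\begin{proof}
The $\tau(G)$ changes above are made in the given diagram of $L_G$, and fewer
never suffice, so the same reduction applies. A certificate lists the
crossings to be changed, followed by the moves of Lemma \ref{lem:np}.
\end{proof}

\section{Splitting number}
\label{sec:spl}

The \emph{splitting number} $\operatorname{sp}(L)$ is the least number of
crossing changes, in any diagram of $L$, that produce a split link.

\problem{splitting number}{Given a diagram of $L$ and an integer $k$, is
$\operatorname{sp}(L)=k$?}

\begin{thm}\label{thm:spl}
\textsc{splitting number} is NP--hard.
\end{thm}

In this section we double the circles of the stack itself, with no crossings
changed. For each edge $e=ij$ with $i<j$, draw a small \emph{ring} $R_e$ around
one of the two places where the bands $W_i$ and $W_j$ cross. The ring passes
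over the upper band $W_i$ and under the lower band $W_j$, as in Figure
\ref{fig}(b). Put $T_e=W_i\cup W_j\cup R_e$. This is the Borromean rings with
two components doubled. Any two of its components lie at separate heights, and
so form an unlink.

\begin{lemma}\label{lem:triple}
The link $T_e$ is not split.
\end{lemma}

\begin{proof}
Since its proper sublinks are unlinks, it suffices to show that $T_e$ is not
an unlink. We count colorings. Let $W_i$ and $W_j$ leave their clasps with
gaps $s$ and $t$.

The band $W_j$ passes only under $W_i$, so its gap is $t$ throughout. The ring
passes under $W_j$ twice, in opposite directions. By (ii), it has an arbitrary
color $c$ on one side of $W_j$ and color $c'=c\pm2t$ on the other.

The band $W_i$ passes only under the ring, once beneath $c$ and once beneath
$c'$. By (i), its gap is $-s$ inside the ring and $s$ outside, and its color
changes in total by $\pm2(c-c')=\pm4t$.

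Finally, $W_j$ passes under $W_i$ once inside the ring and once outside. It
does so in opposite directions, as it enters and leaves the disk bounded by
$C_i$. By (ii), its color changes in total by $\pm(2s-2(-s))=\pm4s$.

By (iii), a coloring thus consists of three arbitrary colors, one for each
component, and a solution of
\[ s=\pm8t,\qquad t=\pm8s, \]
with signs fixed by the diagram. We have $64\equiv1 \pmod 3$ and
$64\equiv-1\pmod 5$. So for $p=3$ or $p=5$ there is a nonzero solution, and
hence there are more than $p^3$ colorings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spl}]
Add two more components to the bands and rings. The first, $H$, runs below
everything else, except that it coils $n$ times around a short arc of each
$W_i$. The second, $H'$, runs above everything else, except that it coils $n$
times around a short arc of each ring. Place the coils away from all other
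crossings, and those of $H$ outside the rings. Both curves can be drawn with
polynomially many line segments, so the resulting diagram $S_G$ can be
constructed in polynomial time. For all $i$ and $e$,
\begin{equation}\label{eq:lk}
|\operatorname{lk}(H,W_i)|=|\operatorname{lk}(H',R_e)|=n .
\end{equation}
Let $A$ be the union of $H$ and the bands, and $B$ the union of $H'$ and the
rings. By Lemma \ref{lem:karp}, it is enough to prove that
$\operatorname{sp}(S_G)=\tau(G)$.

Unclasp the bands of a minimum vertex cover, and pull each of them back to the
coil around it. Every ring now crosses at most one band, and lies wholly above
or wholly below that band. So every ring can also be shrunk to the coil around
it. Neither motion is obstructed by $H$ or $H'$, which run below and above the
rest of the link away from the coils. No ring now crosses a band, so $B$ is on
top at all its crossings with $A$, and the link is split. Hence
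$\operatorname{sp}(S_G)\le\tau(G)<n$.

Conversely, suppose $k<n$ crossing changes produce a split link. Each change
alters a linking number by at most one, so the linking numbers in
\eqref{eq:lk} remain nonzero. A splitting sphere therefore separates no two
components of $A$ and no two components of $B$. It must separate $A$ from $B$,
so every $T_e$ has become split. By Lemma \ref{lem:triple}, the set $X$ of
Lemma \ref{lem:del} contains a component of every $T_e$. Discard $H$ and $H'$
from $X$ if they occur, and replace each ring $R_e$ in $X$ by the band of an
endpoint of $e$. This gives a vertex cover of size at most $k$, so
$k\ge\tau(G)$.
\end{proof}

\begin{rem}
The identities $u(L_G)=\operatorname{sp}(S_G)=\tau(G)$ also prove NP--hardness
of the versions that ask for ``at most $k$''. Moreover, $\tau$ is NP--hard to
approximate within a factor of $1.36$ \cite{DS}, so the same holds for
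unlinking and splitting numbers.
\end{rem}

\section{Alternating sublinks}
\label{sec:alt}

A link is \emph{alternating} if it has an alternating diagram. As in
\cite{KT}, the diagram need not be connected, so unlinks are alternating.

\problem{alternating sublink}{Given a link diagram and a positive integer $k$,
do some $k$ of the components form an alternating link?}

\begin{thm}\label{thm:alt}
\textsc{alternating sublink} is NP--hard.
\end{thm}

The next lemma is a form of the classical fact that non-split alternating
links have nonzero determinant (see \cite{Cr}). We play it against an integer
coloring of doubled links; colorings of parallel links were studied earlier by
Matsudo \cite{Mat}.

\begin{lemma}\label{lem:max}
Every integer coloring of a connected alternating diagram is constant.
\end{lemma}

\begin{proof}
We may assume that there is a crossing. Then each arc has two ends and passes
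over exactly one crossing. Let $S$ be the set of arcs of largest color. At a
crossing whose overarc is in $S$, the colors of the underarcs average to the
maximum, so both underarcs are in $S$. These $|S|$ crossings account for
$2|S|$ ends of arcs in $S$, which is all of them. Thus at every crossing
either all the arcs are in $S$ or none is. The diagram is connected, so $S$
contains every arc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Take the link $L_G$ of Section \ref{sec:unl}. A sublink indexed by an
independent set is an unlink, and hence alternating. Suppose that a sublink
containing $W_i$ and $W_j$, for some edge $ij$, has an alternating diagram. By
Lemma \ref{lem:pair}, $W_i$ and $W_j$ lie in the same connected piece of that
diagram. Let $M$ be the sublink represented by this piece. By Lemma
\ref{lem:max}, every integer coloring of $M$ is constant.

However, in the original diagram of $M$ we can give each band $W_h$ the state
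$(h,0)$ throughout. This obeys rules (ii) and (iii) and is not constant, a
contradiction. So $L_G$ has an alternating sublink with $n-k$ components
exactly when $\tau(G)\le k$, and Lemma \ref{lem:karp} applies.
\end{proof}

\section{Bound for Reidemeister moves}
\label{sec:reid}

Diagrams are considered up to isotopy of the plane, with unlabeled components.

\problem{bound for reidemeister moves for an arbitrary link}{Given two link
diagrams and an integer $k$, can one be turned into the other with at most $k$
Reidemeister moves?}

\problem{bound for reidemeister moves for an unlink}{The same question, when
both diagrams represent unlinks.}

\subsection{Upper bounds on complexity}

That unlinks can be recognized in NP goes back to \cite{HLP}. We need a bound
on Reidemeister moves that is uniform in the number of components, and we
deduce it from two theorems of Lackenby \cite[Theorems 1.1 and 1.2]{L15}. A
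diagram of the unknot with $c$ crossings can be made trivial in at most
$(236c)^{11}$ moves. A diagram of a split link with $c$ crossings can be made
disconnected in at most $(49c)^{11}$ moves, through diagrams with at most
$9c^2$ crossings.

\begin{lemma}\label{lem:np}
A diagram $D$ of an $r$-component unlink with $c$ crossings can be turned into
$r$ circles lying side by side by a number of moves polynomial in $c+r$.
\end{lemma}

\begin{proof}
If $r\ge2$, make $D$ disconnected, and slide an innermost connected piece over
the rest into the unbounded region. This sequence $\sigma$ has polynomial
length, and ends with diagrams $E_1,E_2$ of two complementary sublinks lying
side by side. Let $F_1,F_2$ be the diagrams of these sublinks contained in
$D$. Erasing the other sublink from $\sigma$ gives a sequence from $F_a$ to
$E_a$, for $a=1,2$, that is no longer than $\sigma$. Running these two
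sequences backwards in disjoint disks, we reach $F_1$ and $F_2$ side by side.
Together they have at most $c$ crossings, so we can repeat the step with the
same bound. After $r-1$ steps all components are separated, and we apply the
bound for the unknot to each.
\end{proof}

A move adds at most two crossings, so such a sequence is a certificate of
polynomial size that $D$ is an unlink. The lemma also shows that two diagrams
of the same unlink differ by polynomially many moves. A shortest sequence
between them is therefore a certificate of polynomial size, however large $k$
is. So \textsc{bound for reidemeister moves for an unlink} is in NP, and this
remains true if only one diagram is known to be an unlink.

\subsection{Lower bounds on complexity}

\begin{thm}\label{thm:reid}
\textsc{bound for reidemeister moves for an unlink} is NP--complete.
\end{thm}

\begin{corr}
\textsc{bound for reidemeister moves for an arbitrary link} is NP--hard. The
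version in which one of the diagrams is known to be an unlink is NP--complete.
\end{corr}

The corollary is immediate, since both problems contain the one in the
theorem.

\begin{proof}[Proof of Theorem \ref{thm:reid}]
A \emph{grid graph} $\Gamma$ has a finite subset of $\mathbb Z^2$ as its
vertex set, with two points adjacent when they are at distance $1$. Itai,
Papadimitriou and Szwarcfiter \cite{IPS} proved that it is NP--complete to
decide whether a grid graph has a Hamiltonian cycle. Let $\Gamma$ have $n$
vertices and $m$ edges. We may assume that $n$ is even, since $\Gamma$ is
bipartite, and that $m>n$, since otherwise the question is trivial.

Draw a circle of radius $0.6$ about each vertex. The disks of adjacent
vertices overlap in a lens, and those of other pairs are disjoint. Let the
circles about points with even coordinate sum pass over the others. This is a
diagram $D_1$ with $2m$ crossings. Let $D_2$ be a closed necklace of $n$
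circles, lying alternately above and below, in which each disk overlaps just
its two neighbors, each in a lens. It has $2n$ crossings. Both diagrams consist
of two layers of disjoint circles, so both are unlinks. We claim that they
differ by at most $m-n$ moves exactly when $\Gamma$ has a Hamiltonian cycle.

Given such a cycle, remove the lens of each of the other $m-n$ edges by a
type II move. What remains is a necklace of $n$ circles, alternately above and
below, strung along a simple closed curve. This is $D_2$ up to isotopy.

Conversely, to lose $2(m-n)$ crossings in at most $m-n$ moves, every move must
be a type II move that removes two crossings. No crossing is ever created, so
two components that cross in $D_2$ already crossed in $D_1$. The cyclic order
of the necklace is then a Hamiltonian cycle of $\Gamma$.
\end{proof}

\end{document}
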